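\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\sn{\mathfrak{S}_n}
\newcommand\s{\mathfrak{s}}
\newcommand\p{\mathfrak{p}}
\newcommand\E{\mathcal{E}}
\newcommand\K{\mathcal{B}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\imm{\operatorname{imm}}
\newcommand\TL{\operatorname{TL}}

\title[Hadamard products of dual Jacobi--Trudi matrices: a short proof]
{A short proof of Schur positivity for Hadamard products of dual Jacobi--Trudi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
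  Angarone, Kim, Oh, and Soskin proved that every Temperley--Lieb immanant of a
  Hadamard product of dual Jacobi--Trudi matrices is Schur positive when none of
  the skew shapes contains a $3\times2$ block. Their proof combines an analysis
  of planar networks with the corresponding theorem for a single matrix, which
  rests on Kazhdan--Lusztig theory or on crystals. We give a proof that needs
  neither ingredient. The hypothesis says that the matrices are Hessenberg, and
  for such matrices a Laplace expansion and inclusion--exclusion write the
  immanant as a sum of products of minors of the factors. The same identity
  shows that the ordinary and monomial immanants of these Hadamard products are
  Schur positive.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hadamard product} $M*N$ of two matrices of equal size is formed by
multiplying corresponding entries. This operation can destroy \emph{total
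positivity}, the property of having no negative minor. A theorem of
Mal\'o~\cite{Malo} shows that it does not do so for the Toeplitz matrices
$(e_{j-i}(\x))_{i,j\ge0}$, where the elementary symmetric functions $e_r$ are
evaluated at nonnegative real numbers. Sokal~\cite{Sokal} conjectured that more
is true: if $\x$ and $\y$ are sequences of variables, then each minor of
$(e_{j-i}(\x)e_{j-i}(\y))_{i,j\ge0}$ has nonnegative coefficients.

The minors of $(e_{j-i}(\x))_{i,j\ge0}$ are determinants of \emph{dual
Jacobi--Trudi matrices}
\[
  \E_{\lambda/\mu}(\x)=\bigl(e_{\lambda_i-\mu_j-i+j}(\x)\bigr)_{i,j=1}^n .
\]
Angarone, Kim, Oh, and Soskin~\cite{AKOS} extended Sokal's conjecture to any
number of such matrices and to the Temperley--Lieb immanants $\imm_\tau$ of
Rhoades and Skandera~\cite{RS05}, a family that includes the determinant. Their
main theorem settles the extended conjecture, in a stronger form, for
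\emph{$(3\times2)$-avoiding} skew shapes. These are the shapes containing no
block of cells with three rows and two columns.

\begin{thm}[{\cite[Theorem~1.3]{AKOS}}]\label{thm:main}
  Let $\lambda^{(1)}/\mu^{(1)},\dots,\lambda^{(k)}/\mu^{(k)}$ be
  $(3\times2)$-avoiding skew shapes with at most $n$ rows. For every
  Temperley--Lieb immanant $\imm_\tau$ of $n\times n$ matrices,
  \[
    \imm_\tau\bigl(\E_{\lambda^{(1)}/\mu^{(1)}}(\x^{(1)})*\cdots*
    \E_{\lambda^{(k)}/\mu^{(k)}}(\x^{(k)})\bigr)
  \]
  is Schur positive.
\end{thm}

The proof in~\cite{AKOS} has two parts. A study of tuples of lattice path
networks, using the wiring diagrams of~\cite{RS05}, reduces the theorem to the
case $k=1$. That case is then quoted from Rhoades and Skandera~\cite{RS06}, who
derive it from Haiman's theorem~\cite{Haiman} and thus from Kazhdan--Lusztig
theory. It can also be obtained from the crystals of Nguyen and
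Pylyavskyy~\cite{NP}.

In this paper we replace both parts by an elementary identity. An $n\times n$
matrix $M$ is \emph{Hessenberg} if $M_{i,j}=0$ whenever $i\ge j+2$. For
$I\subseteq[n-1]$, let $M^I$ be the submatrix left after deleting row $i+1$ and
column $i$ for every $i\in I$, and put
\begin{equation}\label{eq:D}
  D_I(M)=\det(M^I)\prod_{i\in I}M_{i+1,i}.
\end{equation}
Let $\p(I)=\prod_{i\in I}(1+\s_i)$, where $\s_i$ is the transposition $(i,i+1)$
and the factors are written in increasing order of $i$.

\begin{thm}\label{thm:identity}
  Let $M^{(1)},\dots,M^{(k)}$ be $n\times n$ Hessenberg matrices over a
  commutative ring, and let $f:\sn\to\ZZ$ be any function, extended linearly to
  $\ZZ[\sn]$. Then
  \[
    \imm_f\bigl(M^{(1)}*\cdots*M^{(k)}\bigr)
    =\sum_{I_1,\dots,I_k\subseteq[n-1]}
    f\bigl(\p(I_1\cap\dots\cap I_k)\bigr)\,
    D_{I_1}(M^{(1)})\cdots D_{I_k}(M^{(k)}).
  \]
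\end{thm}

Theorem~\ref{thm:main} follows at once. The matrix of a $(3\times2)$-avoiding
shape is Hessenberg, each of its $D_I$ is zero or a product of skew Schur
functions, and for a Temperley--Lieb immanant the numbers $f(\p(I))$ are
nonnegative by definition. The only facts about symmetric functions that we use
are the Jacobi--Trudi identity and the nonnegativity of the
Littlewood--Richardson coefficients.

Several ingredients come from earlier work. The elements $\p(I)$ are taken
from~\cite{AKOS}, as is the rule that the sets $I_1,\dots,I_k$ combine by
intersection. There the rule is obtained from networks; see
\cite[Lemma~3.3 and the proof of Corollary~3.6]{AKOS}. For Hadamard products of
copies of one ribbon matrix, the determinant was studied by Kim and
Oh~\cite{KO}, and by Li and Sundaram~\cite{LS} in the guise of the homology of
Segre powers of Boolean lattices. The link between inclusion--exclusion and
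Hessenberg determinants is classical \cite[Section~2.2]{EC1}. In particular,
Lemma~\ref{lem:inversion} below is a version of the determinant formula for
one-dependent processes \cite[Theorem~4.1]{BDF}, which Borodin, Diaconis, and
Fulman attribute to Polishchuk and Positselski. Our contribution is to notice
that this mechanism applies to all $(3\times2)$-avoiding shapes, and that the
closed form~\eqref{eq:D} then disposes of the case $k=1$ as well.

Section~\ref{sec:prelim} fixes notation and states the standard facts we need.
Theorems~\ref{thm:identity} and~\ref{thm:main} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:further}, on which these proofs do not
depend, treats ordinary and monomial immanants and recovers two refinements
from~\cite{AKOS}. Section~\ref{sec:concluding} indicates where the method stops.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. As in~\cite{AKOS},
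permutations in the symmetric group $\sn$ are composed from left to right, so
$\s_1\s_2=312$ in $\mathfrak S_3$. A product indexed by a set of integers is
always written in increasing order.

\subsection{Multi-symmetric functions}

Partitions are padded with zeros to $n$ parts, and $\lambda'$ is the conjugate
of $\lambda$. The skew shape $\lambda/\mu$ consists of the cells $(i,j)$ with
$\mu_i<j\le\lambda_i$. A function that is symmetric in each of the sequences of
variables $\x^{(1)},\dots,\x^{(k)}$ is \emph{Schur positive} if it is a
nonnegative linear combination of products
$s_{\nu^{(1)}}(\x^{(1)})\cdots s_{\nu^{(k)}}(\x^{(k)})$ of Schur functions. In
particular, zero is Schur positive. We set $e_0=1$ and $e_r=0$ for $r<0$.

The following two facts are in \cite[Chapter~I, Sections~5 and~9]{Mac}.
\begin{itemize}
\item[(JT)] If $\alpha$ and $\beta$ are partitions with at most $d$ parts, then
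  $\det(e_{\alpha_i-\beta_j-i+j})_{i,j=1}^d$ is the skew Schur function
  $s_{\alpha'/\beta'}$ when $\beta\subseteq\alpha$, and is zero otherwise.
\item[(LR)] Skew Schur functions are Schur positive, and so are products of
  Schur functions.
\end{itemize}

\subsection{Temperley--Lieb immanants}

For an $n\times n$ matrix $M$ and a function $f:\sn\to\ZZ$, put
\[
  M_w=\prod_{i=1}^nM_{i,w(i)}\qquad\text{and}\qquad
  \imm_f(M)=\sum_{w\in\sn}f(w)M_w .
\]

The \emph{Temperley--Lieb algebra} $\TL_n(2)$ has as a basis the set $\K_n$ of
\emph{Kauffman diagrams}, the noncrossing perfect matchings of $n$ left and $n$
right points. Diagrams are multiplied by concatenation, and each closed loop is
replaced by a factor $2$. The generator $t_i$ matches $i$ with $i+1$ on each
side and matches every other point with the point opposite to it. The rule
$\theta(\s_i)=t_i-1$ defines an algebra homomorphism
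$\theta:\CC[\sn]\to\TL_n(2)$. For $\tau\in\K_n$, let $f_\tau(w)$ be the
coefficient of $\tau$ in $\theta(w)$. The \emph{Temperley--Lieb immanant}
$\imm_\tau$ is $\imm_{f_\tau}$; see~\cite{RS05}.

Since $\theta(1+\s_i)=t_i$, the image of $\p(I)$ under $\theta$ is
$t_I:=\prod_{i\in I}t_i$. Any product of diagrams is a positive multiple of a
diagram, so
\begin{equation}\label{eq:nonneg}
  f_\tau(\p(I))\ge0\qquad\text{for all $\tau\in\K_n$ and $I\subseteq[n-1]$.}
\end{equation}

\section{Hadamard products of Hessenberg matrices}\label{sec:proof}

\subsection{An expansion in minors}

For $A\subseteq[n-1]$, let $\s_A=\prod_{i\in A}\s_i$, so that
$\p(I)=\sum_{A\subseteq I}\s_A$. Cutting $[n]$ between $i$ and $i+1$ for every
$i\notin A$ divides it into intervals, which we call the \emph{intervals of
$A$}. We first recall which permutations contribute to an immanant of a
Hessenberg matrix.

\begin{lem}\label{lem:perms}
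  The permutations $w\in\sn$ with $w(i)\ge i-1$ for all $i$ are exactly the
  $\s_A$ with $A\subseteq[n-1]$. Moreover, $A=\{i:\s_A(i+1)=i\}$.
\end{lem}

\begin{proof}
  On an interval $[a,b]$ of $A$, the permutation $\s_A$ acts as
  $\s_a\cdots\s_{b-1}$, which sends $a$ to $b$ and sends $i$ to $i-1$ for
  $a<i\le b$. This gives the formula for $A$, and shows that the $\s_A$ are
  $2^{n-1}$ distinct permutations satisfying the inequalities. There are no
  others: if $w(n),w(n-1),\dots,w(2)$ are chosen in turn, then each has two
  possible values, and $w(1)$ is forced.
\end{proof}

\begin{lem}\label{lem:inversion}
  If $M$ is an $n\times n$ Hessenberg matrix and $A\subseteq[n-1]$, then
  \[
    M_{\s_A}=\sum_{A\subseteq I\subseteq[n-1]}D_I(M).
  \]
\end{lem}

\begin{proof}
  Fix $I\subseteq[n-1]$. For each $i\in I$, replace all entries of row $i+1$
  other than $M_{i+1,i}$ by zero. By Lemma~\ref{lem:perms}, the new matrix has
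  determinant $\sum_{A\supseteq I}(-1)^{|A|}M_{\s_A}$. Its Laplace expansion
  along the altered rows reduces to the single term $(-1)^{|I|}D_I(M)$. Hence
  \begin{equation}\label{eq:alternating}
    D_I(M)=\sum_{I\subseteq A\subseteq[n-1]}(-1)^{|A|-|I|}M_{\s_A},
  \end{equation}
  and the lemma follows by inclusion--exclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
  By Lemmas~\ref{lem:perms} and~\ref{lem:inversion},
  \begin{align*}
    \imm_f\bigl(M^{(1)}*\cdots*M^{(k)}\bigr)
    &=\sum_{A\subseteq[n-1]}f(\s_A)\,M^{(1)}_{\s_A}\cdots M^{(k)}_{\s_A}\\
    &=\sum_{A\subseteq[n-1]}f(\s_A)\sum_{I_1,\dots,I_k\supseteq A}
      D_{I_1}(M^{(1)})\cdots D_{I_k}(M^{(k)}).
  \end{align*}
  For fixed $I_1,\dots,I_k$, the set $A$ runs over the subsets of
  $I=I_1\cap\dots\cap I_k$, and $\sum_{A\subseteq I}f(\s_A)=f(\p(I))$.
\end{proof}

\subsection{\texorpdfstring{$(3\times2)$}{3x2}-avoiding skew shapes}

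\begin{lem}\label{lem:JT}
  Let $\lambda/\mu$ be a skew shape with at most $n$ rows.
  \begin{enumerate}
  \item If $\lambda/\mu$ has no $3\times2$ block in rows $j,j+1,j+2$, then the
    $(i,j)$ entry of $\E_{\lambda/\mu}$ is zero for all $i\ge j+2$.
  \item Every minor of $\E_{\lambda/\mu}$ is Schur positive.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $\lambda_{j+2}\ge\mu_j+2$, then rows $j,j+1,j+2$ and columns
  $\mu_j+1,\mu_j+2$ form a block in $\lambda/\mu$. So in (1) we have
  $\lambda_{j+2}\le\mu_j+1$, and for $i\ge j+2$ this gives
  $\lambda_i-\mu_j-i+j\le\lambda_{j+2}-\mu_j-2<0$.

  For (2), take rows $r_1<\dots<r_d$ and columns $c_1<\dots<c_d$. The numbers
  $\alpha_i=\lambda_{r_i}-r_i+i+n$ and $\beta_j=\mu_{c_j}-c_j+j+n$ are the parts
  of two partitions, and the minor equals
  $\det(e_{\alpha_i-\beta_j-i+j})_{i,j=1}^d$. Now apply (JT) and (LR).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
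  The matrices $M^{(q)}=\E_{\lambda^{(q)}/\mu^{(q)}}(\x^{(q)})$ are Hessenberg
  by Lemma~\ref{lem:JT}(1), so Theorem~\ref{thm:identity} applies with
  $f=f_\tau$. The coefficients $f_\tau(\p(I_1\cap\dots\cap I_k))$ are
  nonnegative by~\eqref{eq:nonneg}. Each $D_{I_q}(M^{(q)})$ is a product of
  minors of $M^{(q)}$, and so is Schur positive in $\x^{(q)}$ by
  Lemma~\ref{lem:JT}(2) and (LR). Thus every term of the sum is Schur positive.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{Explicit expansions}

For Temperley--Lieb immanants, the coefficients in Theorem~\ref{thm:identity}
are $0$ or $1$.

\begin{cor}\label{cor:explicit}
  For $n\times n$ Hessenberg matrices $M^{(1)},\dots,M^{(k)}$ and
  $I\subseteq[n-1]$,
  \[
    \imm_{t_I}\bigl(M^{(1)}*\cdots*M^{(k)}\bigr)
    =\sum_{I_1\cap\dots\cap I_k=I}D_{I_1}(M^{(1)})\cdots D_{I_k}(M^{(k)}),
  \]
  and all other Temperley--Lieb immanants of this product vanish. In
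  particular, $\imm_{t_I}(M)=D_I(M)$ for a single Hessenberg matrix $M$.
\end{cor}

\begin{proof}
  An interval $[a,b]$ of $I$ with $a<b$ contributes the factor
  $t_a\cdots t_{b-1}$ to $t_I$. This factor involves only the points in $[a,b]$
  and has no loop. It matches $a$ with $a+1$ on the left and $b-1$ with $b$ on
  the right, and its other strands join the two sides. So the $t_I$ are distinct
  diagrams, and $f_\tau(\p(I))$ is $1$ if $\tau=t_I$ and $0$ otherwise.
\end{proof}

\begin{exam}
  The shape $(3,3,2)/(1)$ is $(3\times2)$-avoiding, and its matrix is
  \[
    M=\begin{pmatrix}e_2&e_4&e_5\\ e_1&e_3&e_4\\ 0&e_1&e_2\end{pmatrix}.
  \]
  Here $u:=D_{\{1\}}(M)=e_1(e_4e_2-e_5e_1)=s_{(1)}s_{(2,2,1,1)}$ and
  $v:=D_{\{1,2\}}(M)=e_1^2e_5$. Therefore
  \[
    \imm_{t_1}\bigl(M(\x)*M(\y)\bigr)=u(\x)u(\y)+u(\x)v(\y)+v(\x)u(\y).
  \]
\end{exam}

Now let $R=\lambda/\mu$ be a \emph{ribbon}, that is, a connected skew shape
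without a $2\times2$ block. Suppose that $R$ has $m$ cells and that its nonempty
rows are $1,\dots,n$. Let $N_i$ be the number of cells in the first $i$ rows,
and put
\[
  S(I)=[m-1]\setminus\{N_i:i\in[n-1]\setminus I\}.
\]
The map $S$ is an isomorphism from the lattice of subsets of $[n-1]$ onto the
lattice of sets between $S(\emptyset)$ and $[m-1]$. Write $f^\nu(J)$ for the
number of standard Young tableaux of shape $\nu$ with descent set $J$.

\begin{prop}\label{prop:ribbon}
  For $I\subseteq[n-1]$, we have
  $D_I(\E_R)=\sum_{\nu\vdash m}f^\nu(S(I))\,s_\nu$.
\end{prop}

\begin{proof}
  Since $\lambda_{i+1}=\mu_i+1$ for $i<n$, the $(i,j)$ entry of $\E_R$ is
  $e_{N_j-N_{i-1}}$ for $j\ge i-1$. Hence $(\E_R)_{\s_A}$ is the product of
  $e_{N_b-N_{a-1}}$ over the intervals $[a,b]$ of $A$. This product is the
  generating function for words of length $m$ whose descent set contains
  $S(A)$. By~\eqref{eq:alternating}, $D_I(\E_R)$ is the generating function for
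  words whose descent set equals $S(I)$. The Robinson--Schensted--Knuth
  correspondence \cite[Sections~7.11 and~7.23]{EC2} is a bijection from words to
  pairs of tableaux of equal shape, the first semistandard with the content of
  the word and the second standard with its descent set. The formula follows.
\end{proof}

Substituting this into Corollary~\ref{cor:explicit} gives the Schur expansion of
\cite[Theorem~3.10]{AKOS} for such ribbons. For example,
\[
  \det\bigl(\E_R(\x)*\E_R(\y)\bigr)
  =\sum_{\nu,\rho\vdash m}\
   \sum_{\substack{J,K\subseteq[m-1]\\ J\cap K=S(\emptyset)}}
   f^\nu(J)f^\rho(K)\,s_\nu(\x)s_\rho(\y).
\]
This is \cite[Theorem~1.4]{AKOS} up to the reflection $j\mapsto m-j$, which
preserves the numbers $f^\nu(J)$ by evacuation and carries $S(\emptyset)$ to the
descent set of the conjugate ribbon.

\subsection{Ordinary and monomial immanants}

The proof of Theorem~\ref{thm:main} uses nothing about $f_\tau$
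except~\eqref{eq:nonneg}. It therefore applies to every function $f$ that is
nonnegative on all the elements $\p(I)$.

For $\eta\vdash n$, let $\chi^\eta$ be the irreducible character of $\sn$. The
\emph{monomial character} $\phi_\eta$ sends a permutation of cycle type $\rho$
to the coefficient of the complete symmetric function $h_\eta$ in the power sum
$p_\rho$. The next result confirms \cite[Conjecture~5.3]{AKOS} for
$(3\times2)$-avoiding shapes, with Schur positivity in place of monomial
positivity and with any number of factors.

\begin{cor}\label{cor:monomial}
  Theorem~\ref{thm:main} remains true when $\imm_\tau$ is replaced by
  $\imm_{\phi_\eta}$ or $\imm_{\chi^\eta}$, for any $\eta\vdash n$.
\end{cor}

\begin{proof}
  Each $\chi^\eta$ is a combination of monomial characters whose coefficients
  are Kostka numbers, so it is enough to show that $\phi_\eta(\p(I))\ge0$. The
  cycles of $\s_A$ are supported on the intervals of $A$. Thus
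  $\phi_\eta(\p(I))$ is the coefficient of $h_\eta$ in the product of
  $F_{b-a+1}$ over the intervals $[a,b]$ of $I$, where $F_m$ is the sum of
  $p_{\alpha_1}p_{\alpha_2}\cdots$ over all compositions $\alpha$ of $m$. With
  $H(z)=\sum_{r\ge0}h_rz^r$, Newton's identity
  $\sum_{r\ge1}p_rz^r=zH'(z)/H(z)$ gives
  \[
    1+\sum_{m\ge1}F_mz^m=\frac{1}{1-zH'(z)/H(z)}
    =\frac{H(z)}{1-\sum_{r\ge2}(r-1)h_rz^r}.
  \]
  So each $F_m$ is a polynomial in the $h_r$ with nonnegative coefficients.
\end{proof}

The last computation is well known. After exchanging $h_r$ and $e_r$, it is the
$e$-positivity of the chromatic symmetric function of a path
\cite[Proposition~5.3]{Stanley95}.

\subsection{Essentially \texorpdfstring{$(3\times2)$}{3x2}-avoiding collections}

In \cite[Proposition~3.17]{AKOS}, Theorem~\ref{thm:main} is extended to
collections in which every $3\times2$ block meets a row that is empty in one of
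the shapes. Our argument covers these collections too. Call $c\in[n-1]$ a
\emph{cut} if $\lambda^{(q)}_{c+1}\le\mu^{(q)}_c$ for some $q$. If row $c$ or
row $c+1$ is empty in some shape, then $c$ is a cut. So the collections just
mentioned satisfy the following hypothesis.

\begin{prop}\label{prop:cuts}
  Suppose that whenever one of the shapes $\lambda^{(q)}/\mu^{(q)}$ has a
  $3\times2$ block in rows $a,a+1,a+2$, at least one of $a$ and $a+1$ is a cut.
  Then the conclusions of Theorem~\ref{thm:main} and
  Corollary~\ref{cor:monomial} hold.
\end{prop}

\begin{proof}
  If $\lambda^{(q)}_{c+1}\le\mu^{(q)}_c$, then the $(i,j)$ entry of the $q$th
  factor vanishes for $j\le c<i$. The Hadamard product is thus block upper
  triangular with respect to the intervals into which the cuts divide $[n]$, and
  only permutations preserving these intervals contribute to an immanant. We may
  therefore replace each factor by its block diagonal part.

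  If $i\ge j+2$ and $i,j$ lie in the same interval, then neither $j$ nor $j+1$
  is a cut. So the new factors are Hessenberg, by the hypothesis and
  Lemma~\ref{lem:JT}(1). Each of their minors is zero or a product of minors of
  the original factor, and hence is Schur positive. The proofs of
  Theorem~\ref{thm:main} and Corollary~\ref{cor:monomial} now apply unchanged.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

A Hadamard product is Hessenberg as soon as one factor is, so one might hope to
impose the hypothesis of Theorem~\ref{thm:main} on a single shape.
Theorem~\ref{thm:identity} does apply once the entries below the subdiagonal of
the other factors are set to zero, but this can spoil the positivity of their
minors. For instance, each product $e_{\alpha_1}e_{\alpha_2}\cdots$ of degree
$3$ contains $s_{(1,1,1)}$ exactly once, so the coefficient of $s_{(1,1,1)}(\y)$
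in $\det(\E_{(2,2,2)}(\x)*\E_{(1,1,1)}(\y))$ is
\[
  \det\begin{pmatrix}e_2&e_3&e_4\\ e_1&e_2&e_3\\ 0&e_1&e_2\end{pmatrix}
  =s_{(3,3)}(\x)-s_{(2,2,2)}(\x).
\]
Thus one $(3\times2)$-avoiding shape does not suffice for Schur positivity. The
difference above is still monomial positive, as \cite[Conjecture~1.2]{AKOS}
predicts. Our argument does not decide that conjecture, or Sokal's, for
arbitrary shapes.

\end{document}
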